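# THE UNIRATIONALITY OF THE MODULI SPACE OF K3 SURFACES OF GENUS 17

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The purpose of this paper is to show that the moduli space $\mathcal F_{17}$ of complex, primitively polarized K3 surfaces of genus 17 is unirational. The construction also handles marked points, and it decides the question for all the moduli spaces $\mathcal F_{17,n}$ of $n$-pointed surfaces.

**(0.1) THEOREM** *$\mathcal F_{17,n}$ is unirational if and only if $n\le 5$.*

The necessity of the condition is due to Ma, who showed that $\mathcal F_{17,n}$ has non-negative Kodaira dimension for $n\geq 6$ ([Ma], Theorem 1.3). We prove its sufficiency.

The tools are linkage by five quadrics and Mukai's description of K3 surfaces of genus 8 as linear sections of the Grassmannian $G(2,6)$. Such a linkage, and the parametrization of linear sections of $G(2,6)$ by the data spanning them, were used for curves by Verra in [V].

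Let us recall what is known about $\mathcal F_g$. Its unirationality is classical for $g\le5$, and Mukai proved it for $6\le g\le 13$ and $g=16,18,20$ (see [Ma] for references). Genus 14 is treated by Nuer [N] and by Farkas and Verra [FV1], and genus 22 in [FV2]. Recently, models inside quiver moduli spaces were found in genus 21 by Meng [Me] and in genus 15 in [Q]. To our knowledge, 17 was the smallest genus in which no parametrization was known. In the opposite direction, $\mathcal F_g$ is of general type for $g\ge 63$, [GHS].

Here is the geometry behind the proof. Let $(X,H,p)$ be a general pointed K3 surface of genus 17. The curves of $|H|$ with a quadruple point at $p$ map $X$ to a surface
$$S\subset\mathbf P^7$$
of degree 16, on which $p$ becomes a rational normal quartic $E$. The surface lies on six quadrics $q_1,\dots,q_6$, and five general combinations of them link it to a surface of the same kind. There is moreover a relation
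$$q_1a_1+\dots+q_6a_6=0$$
with quadratic coefficients, which is not a Koszul relation. The twelve quadrics $q_i,a_i$ define a rational map
$$\phi:\mathbf P^7\dashrightarrow Q\subset \mathbf P^{11}$$
to a smooth quadric, and $S$ is the inverse image of a $\mathbf P^5$ contained in $Q$. Moving this $\mathbf P^5$ gives a 15-dimensional rational family of pointed K3 surfaces.

We run the construction backwards, beginning with one explicit map $\phi$. We then show that the 15-dimensional families meet the divisor of nodal K3 surfaces. That divisor is unirational, because its general member is also a K3 surface of genus 8 containing a rational normal sextic. The unirationality of $\mathcal F_{17,1}$ follows. Four more points are added by choosing them in $\mathbf P^7$ before choosing the surface. No computer calculation is needed.

*Notation and conventions.*

- As in [Ma], $\mathcal F_{g,n}$ parametrizes K3 surfaces with at worst rational double points, a primitive ample class of square $2g-2$, and $n$ ordered points. It is irreducible of dimension $19+2n$, and the singular surfaces form a divisor.
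- A node is an ordinary double point. $\langle Z\rangle$ is the linear span of $Z$, and $\mathbf P V$ is the space of lines of $V$.
- $W$ is a 12-dimensional vector space with a non-degenerate symmetric form $\langle\ ,\ \rangle$, and $Q\subset\mathbf PW$ is its quadric. A *Lagrangian* is a 6-dimensional isotropic subspace. The Lagrangians form two families of dimension 15, each homogeneous under $SO(W)$. Two of them are in the same family exactly when their intersection has even dimension. Meeting a fixed Lagrangian in dimension $k$ is a condition of codimension $k(k-1)/2$.

## 1. Two auxiliary results

We first deal with nodal surfaces, using the following theorem of Mukai ([M]; see also [GLT]).

**(1.1) THEOREM** *Let $N$ be a primitive ample class of square 14 on a smooth K3 surface. Assume that $h^0(A)h^0(B)<9$ whenever $N=A+B$ with $A,B\neq0$. Then $|N|$ embeds the surface as a section of $G(2,6)\subset\mathbf P^{14}$ by a $\mathbf P^8$.*

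The next argument is of a familiar type; many results of this kind can be found in [HS].

**(1.2) PROPOSITION** *Let $\mathcal M\subset\mathcal F_{17,1}$ be an irreducible divisor whose general point $(X,H,p)$ has one node as its only singularity. Then $\mathcal M$ is dominated by a family of such triples over a rational variety $\mathcal K$.*

PROOF. For dimension reasons $\mathcal M$ is the full inverse image of a divisor of $\mathcal F_{17}$. Take a very general point of $\mathcal M$. Let $\tilde X$ be the minimal resolution of $X$ and $\delta$ its exceptional curve. Then $\operatorname{Pic}\tilde X$ has rank two. The class $H$ is primitive, and neither $\delta/2$ nor $(H+\delta)/2$ has integral square. Since the discriminant of $\mathbf ZH\oplus\mathbf Z\delta$ is a power of 2, this lattice equals $\operatorname{Pic}\tilde X$.

Its only classes of square $-2$ are $\pm\delta$. Hence the nef cone is spanned by $H$ and the elliptic class $F=H-4\delta$, and $h^0(F)=2$. The class
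$$N=H-3\delta=F+\delta$$
is ample, with $N^2=14$ and $N\delta=6$. If $N$ is the sum of two non-zero effective classes, one of them is a positive multiple of $\delta$. That class has one section, and the other has at most $h^0(F)=2$. So 1.1 applies. Since $h^0(N-\delta)=2$, the curve $\delta$ is a rational normal sextic in $G(2,6)$.

Let $\mathcal K$ be the space of triples $(\gamma,p,\Pi)$ such that:

- $\gamma:\mathbf P^1\to G(2,6)$ is an embedding onto a rational normal sextic $\delta$;
- $p\in G(2,6)$ is not in $\langle\delta\rangle$;
- $\Pi$ is a $\mathbf P^8$ containing $\delta$ and $p$, and $\Pi\cap G(2,6)$ is a smooth surface.

We have just seen that $\mathcal K$ is not empty. The space of morphisms of given degree from $\mathbf P^1$ to a Grassmannian is irreducible and rational, [S]. Given $(\gamma,p)$, the space $\Pi$ moves in a $\mathbf P^6$. Hence $\mathcal K$ is irreducible and rational.

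On each surface of this family let $N$ be the hyperplane class. Then $N+3\delta$ is nef of square 32, and $\delta$ is the only curve orthogonal to it. It is primitive on one member, hence on all. Contracting $\delta$, we obtain a map from $\mathcal K$ to the divisor of singular surfaces in $\mathcal F_{17,1}$. Its image is irreducible and contains the very general point of $\mathcal M$. ∎

The second result is needed only in section 7. It rests on a theorem of Kollár [K]: *over a perfect field, a geometrically integral cubic hypersurface of dimension at least 2 is unirational if it is not a cone and has a smooth rational point.*

**(1.3) LEMMA** *Over a field of characteristic zero, let $V\subset\mathbf P^5$ be the intersection of a smooth quadric $Q_1$ with a quadric $Q_2$. If they meet transversally at a rational point $e$, then the component of $V$ through $e$ is unirational over that field.*

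PROOF. The geometric Picard group of $Q_1$ is generated by the hyperplane class. So if $V$ is not geometrically integral, it is the union of two hyperplane sections of $Q_1$. Exactly one of them contains $e$. It is a quadric with a smooth rational point, hence it is rational.

Otherwise put $e=(1:0:\dots:0)$ and write $Q_i=ta_i+b_i$, where $t$ is the first coordinate. Projection from $e$ maps $V$ birationally onto a geometrically integral cubic in $\mathbf P^4$, with equation $a_1b_2-a_2b_1=0$. The hyperplane $a_1+\lambda a_2=0$ cuts the cubic in the plane $a_1=a_2=0$ and the quadric surface $b_1+\lambda b_2=0$. For general $\lambda$ this surface is smooth, because $Q_1+\lambda Q_2$ is smooth.

The cubic is therefore smooth at a general point of the plane. It is not a cone: a vertex outside the plane would force it to contain a hyperplane, and a vertex in the plane would make these quadric surfaces singular. Now apply Kollár's theorem. ∎

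## 2. Quadratic maps and K3 surfaces

Let $\phi:\mathbf C^8\to W$ be a homogeneous quadratic map with $\langle\phi,\phi\rangle=0$. For $w\in W$ and $z\in\mathbf C^8$ we define quadratic forms on $\mathbf C^8$ by
$$q_w=\langle w,\phi\rangle,\qquad q^z=q_{\phi(z)}.$$
Expanding $\phi(z+tv)=\phi(z)+t\,d\phi_z(v)+t^2\phi(v)$ gives
$$\langle\phi(z),d\phi_z(v)\rangle=0,\qquad \langle d\phi_z(v),d\phi_z(v)\rangle=-2q^z(v).\tag{2.1}$$
In particular $q^z$ is singular at $z$. Suppose that the base scheme of $\phi$ in $\mathbf P^7$ is a smooth curve. At a point $e$ of this curve $d\phi_e$ has rank 6, and by 2.1 its image $\Lambda_e$ is a Lagrangian.

**(2.2) DEFINITION** *Such a map $\phi$ is admissible if:*

*(1) its twelve components are linearly independent;*

*(2) its base scheme is the disjoint union of two rational normal quartics $E$ and $E'$;*

*(3) the Lagrangians $\Lambda_e$ for $e\in E$ and those for $e\in E'$ belong to opposite families.*

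An example is given in section 5. Until then we fix an admissible $\phi$.

Let $\sigma:Y\to\mathbf P^7$ be the blow-up of $E\cup E'$, with exceptional divisors $\Delta,\Delta'$, and let $h$ be the pull-back of a hyperplane. Then $\phi$ induces a morphism $f:Y\to Q$, and
$$\zeta:=f^*\mathcal O_Q(1)=2h-\Delta-\Delta',\qquad K_Y=-8h+5\Delta+5\Delta'.$$
The fibre of $\sigma$ over $e\in E\cup E'$ is mapped linearly onto $\mathbf P\Lambda_e$. For a Lagrangian $\Lambda$ we put
$$Y_\Lambda=f^{-1}(\mathbf P\Lambda),\qquad S_\Lambda=\sigma(Y_\Lambda).$$
The normal bundle of $\mathbf P\Lambda$ in $Q$ has determinant $\mathcal O(4)$. So, if $Y_\Lambda$ has pure dimension two, adjunction gives
$$K_{Y_\Lambda}=(\Delta+\Delta')|_{Y_\Lambda}.\tag{2.3}$$

Let $G$ be the family of Lagrangians meeting the $\Lambda_e$, $e\in E$, in odd dimension, and let $G'$ be the other family. Every statement about $G$ has a counterpart for $G'$, with $E$ and $E'$ exchanged. The incidence variety
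$$\mathcal Y=\{(y,\Lambda)\in Y\times G:\ y\in Y_\Lambda\}$$
is a bundle over $Y$ with homogeneous fibres of dimension 10. Hence it is smooth and irreducible. We denote its projection to $G$ by $\pi$.

**(2.4) DEFINITION** *$\Lambda\in G$ is good if:*

*(a) $Y_\Lambda$ is a surface, smooth except for at most one node, which lies outside $\Delta\cup\Delta'$;*

*(b) $\dim\Lambda\cap\Lambda_e$ equals 1 for all $e\in E$, is at most 2 for all $e\in E'$, and is 0 for general $e\in E'$;*

*(c) only finitely many points of $\langle E\rangle\smallsetminus(E\cup E')$ lie on $S_\Lambda$.*

**(2.5) LEMMA** *Conditions (b) and (c) hold outside a closed subset of codimension at least 2 in $G$. A general $\Lambda$ is good, with $Y_\Lambda$ smooth.*

PROOF. For a fixed $e$, the condition $\dim\Lambda\cap\Lambda_e\ge3$ has codimension at least 3. For $e\in E'$, the $\Lambda$ meeting $\Lambda_e$ form an irreducible divisor, which determines $\Lambda_e$. This divisor varies with $e$, because the spaces $\Lambda_e$ form the bundle $N_{E'/\mathbf P^7}(-2)$, of degree $-18$. This proves the assertion about (b).

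The pairs $(z,\Lambda)$ with $z\in\langle E\rangle\smallsetminus(E\cup E')$ and $\phi(z)\in\Lambda$ form a variety of dimension 14. Its fibre over $\Lambda$ can thus be infinite only on a set of dimension at most 13. This proves the assertion about (c).

Finally $Y_\Lambda$ is never empty, since it meets $\Delta$. For general $\Lambda$ it is a smooth surface by Kleiman's transversality theorem. ∎

**(2.6) PROPOSITION** *Let $\Lambda$ be good. Then $Y_\Lambda$ is the blow-up, at distinct smooth points, of a K3 surface $X$ with at most one node. One exceptional curve is mapped isomorphically onto $E$ by $\sigma$, and the others are contracted. The surface $S_\Lambda$ has degree 16.*

PROOF. By (b), the scheme $Y_\Lambda\cap\Delta$ is a section of $\Delta\to E$, and $Y_\Lambda\cap\Delta'$ is supported on finitely many lines in distinct fibres of $\Delta'\to E'$. Let $R$ be one of these disjoint rational curves and let $m$ be its multiplicity in the divisor 2.3. Adjunction gives $(m+1)R^2=-2$, so $m=1$ and $R^2=-1$. Contracting all these curves, we obtain a surface $X$ with trivial canonical class.

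Suppose first that $\Lambda$ is general. Since $\mathcal Y$ is irreducible, the monodromy of $\pi$ is transitive on the components of $Y_\Lambda$. Exactly one component meets $\Delta$, so $Y_\Lambda$ is connected.

Choose a general hyperplane $\Lambda_1\subset\Lambda$, and let $\Lambda'\in G'$ be the other Lagrangian containing it. The five divisors in $|\zeta|$ given by a basis of $\Lambda_1$ cut out
$$Z=Y_\Lambda\cup Y_{\Lambda'},$$
and $\Gamma=Y_\Lambda\cap Y_{\Lambda'}$ is a divisor of class $\zeta$ on each of the two surfaces. Let $d,d'$ be their degrees with respect to $h$. Then
$$d+d'=h^2\zeta^5=32,\qquad h\Gamma=2d-4=2d'-4.$$
Thus $d=d'=16$. By 2.3 and adjunction, $\chi(\mathcal O_\Gamma)=-h\Gamma=-28$.

The centre of $\sigma$ has codimension 6, so $\chi(\mathcal O_Y(-k\zeta))=\chi(\mathcal O_{\mathbf P^7}(-2k))$ for $0\le k\le5$. By the Koszul complex, $\chi(\mathcal O_Z)$ is the same as for a complete intersection of five quadrics in $\mathbf P^7$, namely 32. Therefore
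$$\chi(\mathcal O_{Y_\Lambda})+\chi(\mathcal O_{Y_{\Lambda'}})=32-28=4.$$
Each of the two surfaces is birational to a K3 or an abelian surface, so both are birational to K3 surfaces.

For an arbitrary good $\Lambda$, the map $\pi$ is flat along $Y_\Lambda$. Hence $Y_\Lambda$ is connected, has degree 16 and has $\chi(\mathcal O_{Y_\Lambda})=2$. The statement follows. ∎

We denote by $p\in X$ the point corresponding to $E$, and by $B$ the blow-up of $X$ at $p$ alone. We also write $E$ for its exceptional curve. Then $\sigma$ induces a finite birational morphism $B\to S_\Lambda$. If $L$ is the pull-back of a hyperplane, we have
$$K_B=E,\qquad L^2=16,\qquad LE=4.$$
Hence $H=L+4E$ descends to an ample class on $X$, with $H^2=32$.

## 3. Linkage by five quadrics

We now bound the number of admissible maps that give the same surface. Throughout the section $\Lambda$ is good and $S=S_\Lambda$.

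**(3.1) PROPOSITION** *We have $H^0(\mathcal I_S(2))=\{q_w: w\in\Lambda\}$. The kernel of the multiplication map*
$$H^0(\mathcal I_S(2))\otimes H^0(\mathcal O_{\mathbf P^7}(2))\to H^0(\mathcal O_{\mathbf P^7}(4))$$
*has dimension at most 16.*

PROOF. Choose a general hyperplane $\Lambda_1\subset\Lambda$, and define $\Lambda'$ and $\Gamma$ as before. We claim that $Y_{\Lambda'}$ is a smooth surface.

Outside $Y_\Lambda$ it is a general fibre of the morphism $Y\smallsetminus Y_\Lambda\to\mathbf P\Lambda^*$ defined by the $q_w$, $w\in\Lambda$. So it is smooth there. The curve $\Gamma$ is a general member of a base-point-free system on $Y_\Lambda$, hence it is smooth. It is locally defined by one equation on $Y_{\Lambda'}$, which has dimension at least two everywhere. So $Y_{\Lambda'}$ is a smooth surface along $\Gamma$ as well.

It follows that $Y_{\Lambda'}$ is a deformation of the general surface of the family $G'$. It is therefore irreducible, of degree 16 and of geometric genus one. Put $S'=S_{\Lambda'}$. The five quadrics $q_1,\dots,q_5$ given by a basis of $\Lambda_1$ vanish exactly on $S\cup S'\cup E\cup E'$. They define a generically reduced complete intersection, which must be the reduced surface $S\cup S'$.

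A quadric containing $S$ induces a section of $2h$ on $Y_{\Lambda'}$ vanishing on $\Gamma$. By 2.3 this is a section of $K_{Y_{\Lambda'}}$. It is zero only if the quadric contains $S\cup S'$, that is, only if the quadric is a combination of $q_1,\dots,q_5$. Thus $h^0(\mathcal I_S(2))\le6$, which proves the first assertion. Exchanging the two surfaces gives $h^0(\mathcal I_{S'}(2))\le6$.

Complete $q_1,\dots,q_5$ to a basis of $H^0(\mathcal I_S(2))$ by a quadric $q_6$, which does not vanish on $S'$. In a relation $\sum q_ia_i=0$ the quadric $a_6$ must vanish on $S'$. The relations with $a_6=0$ are spanned by the ten Koszul relations of the regular sequence $q_1,\dots,q_5$. So the kernel has dimension at most $6+10$. ∎

**(3.2) PROPOSITION** *The map $B\to\mathbf P^7$ is defined by the complete linear system $|H-4E|$. The class $H$ is primitive, so that $(X,H,p)\in\mathcal F_{17,1}$.*

PROOF. The surface $S$ is not in a hyperplane, since it lies on only six quadrics. By (b) and (c), $S\cap\langle E\rangle$ is the union of $E$ and a finite set. The hyperplanes through $\langle E\rangle$ therefore show that $L-E$ is non-negative on every curve other than $E$. Since $(L-E)E=5$ and $(L-E)^2=7$, this class is nef and big. Kawamata–Viehweg vanishing and Riemann–Roch give $h^0(L)=2+(16-4)/2=8$.

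If $H$ is not primitive, then $H=2H_0$ with $h^0(H_0)=6$. The class $M=H_0-2E$ then has three independent sections $s_0,s_1,s_2$, and $L=2M$. The products $s_is_j$ are linear forms on $\mathbf P^7$, and the $2\times2$ minors of the symmetric matrix $(s_is_j)$ vanish on $S$.

These minors define a cone over the Veronese surface or, if the $s_i$ satisfy a quadratic relation, a cone over a rational normal quartic. In both cases we get six independent quadrics whose zero set has dimension 4. But by 3.1 the quadrics through $S$ have zero set $S\cup E'$, a contradiction. ∎

## 4. A criterion for the existence of nodes

Let $z\in\mathbf P^7$ be a point such that $q^z$ has rank 7, and put $T=\mathbf C^8/\mathbf Cz$. By 2.1, $d\phi_z$ identifies $(T,-2q^z)$ with a non-degenerate subspace of $\phi(z)^\perp/\phi(z)$. So there is an orthogonal decomposition
$$\phi(z)^\perp/\phi(z)=T\oplus T^\perp .$$
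The space $T^\perp$ is non-degenerate of dimension 3. It consists of the classes of those $w$ for which $q_w$ is singular at $z$.

Consider the triples $(z,w,\Pi)$ where $z$ is as above, $w$ spans an isotropic line of $T^\perp$, and $\Pi\subset T$ is an isotropic subspace of dimension 3. We take $w$ up to a scalar. If such triples exist, they form an irreducible variety $\Sigma$ of dimension $7+1+6=14$.

**(4.1) DEFINITION** *The triple $(z,w,\Pi)$ is nodal if the restriction of $q_w$ to $\Pi$ is non-degenerate.*

**(4.2) PROPOSITION** *Assume that $\phi$ has a nodal triple. Then there is an irreducible divisor $D\subset G$ whose general point $\Lambda$ is good, with $Y_\Lambda$ having exactly one node.*

PROOF. Given a triple, let $\Lambda\in G$ be the unique Lagrangian containing $\phi(z)$, $w$ and $d\phi_z(\Pi)$. Choose a basis $\phi(z),w,w_1,\dots,w_4$ of $\Lambda$. Near the point $\phi(z)$, the space $\mathbf P\Lambda$ is cut out on $Q$ by the linear forms dual to $w,w_1,\dots,w_4$.

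The quadrics $q_{w_i}$ define a threefold which is smooth at $z$, with tangent space $\Pi$. On this threefold $Y_\Lambda$ is defined by $q_w$, which vanishes to order two at $z$. So $z$ is a node of $Y_\Lambda$ if the triple is nodal.

The pair $(z,\Lambda)$ determines the triple, and a node is an isolated singularity. Hence $\Sigma\to G$ is generically finite. Let $D$ be the closure of its image. By 2.5 it remains to show that, for general $\Lambda\in D$, the node $z$ is the only critical point of $\pi$ over $\Lambda$. We argue as in the proof of projective biduality.

A tangent vector to $G$ at $\Lambda$ is a skew map $\theta:\Lambda\to W/\Lambda=\Lambda^*$. Let $y\in Y_\Lambda$, and let $v$ be a local lift of $f$ to $W$ near $y$. Then $\theta$ is in the image of $d\pi$ at $(y,\Lambda)$ if and only if $\theta(v(y))$ is in the image of $dv_y$ modulo $\Lambda$. So the annihilator of the image of $d\pi$ is
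$$v(y)\wedge A_y\subset\wedge^2\Lambda,$$
where $A_y$ is the space of those $w'\in\Lambda$ whose divisor in $|\zeta|$ is singular at $y$. Note that $v(y)\in A_y$.

By generic smoothness, at every point over a general $\Lambda\in D$ the image of $d\pi$ contains the tangent space of $D$. At a critical point $y$ the two spaces must coincide. Comparing $y$ with $z$, we get
$$v(y)\wedge A_y=\mathbf C\,\phi(z)\wedge w,$$
and hence $\phi(z)\in A_y$. The divisor in $|\zeta|$ defined by $\phi(z)$ is the blow-up of the rank 7 quadric $q^z=0$ along two disjoint smooth curves in its smooth locus. Its only singular point is $z$. Thus $y=z$. ∎

## 5. An explicit admissible map

On $\mathbf C^8$ we use linear forms $u_i,x_i,y_i$, $i=1,2,3$, subject to $u_1+u_2+u_3=0$. For $\{i,j,k\}=\{1,2,3\}$ define
$$
\begin{aligned}
A_i&=x_jx_k+u_i(x_j+x_k-x_i),\\
B_i&=y_jy_k+u_i(y_j+y_k-y_i),\\
C_i&=4u_ju_k+2u_j(x_j+y_j)+2u_k(x_k+y_k)+x_jy_k+x_ky_j-\tfrac12(x_jy_j+x_ky_k),\\
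D_i&=x_iy_i.
\end{aligned}
$$
For a triple $t$ write $\hat t_i=t_j+t_k-t_i$. The symmetric form $\beta(s,t)=\sum s_i\hat t_i$ is non-degenerate.

**(5.1) LEMMA** *$\beta(A,B)=\sum C_iD_i$.*

PROOF. Write $A=x^\#+\ell(x)$, with $x^\#_i=x_jx_k$ and $\ell(x)_i=u_i\hat x_i$, and similarly $B=y^\#+\ell(y)$. From $\sum u_i=0$ we get $\widehat{\ell(x)}_i=2(u_jx_k+u_kx_j)$. It follows that
$$
\begin{aligned}
\beta(x^\#,y^\#)&=\textstyle\sum D_i\big(x_jy_k+x_ky_j-\tfrac12(D_j+D_k)\big),\\
\beta(x^\#,\ell(y))&=\textstyle 2\sum D_i(u_jx_j+u_kx_k),\\
\beta(\ell(x),y^\#)&=\textstyle 2\sum D_i(u_jy_j+u_ky_k),\\
\beta(\ell(x),\ell(y))&=\textstyle 4\sum D_iu_ju_k .
\end{aligned}
$$
Adding the four lines gives the identity. ∎

We identify $W$ with $\mathbf C^{12}$, endowed with the non-degenerate quadratic form $\beta(A,B)-\sum C_iD_i$, and we put $\phi_0=(A,B,C,D)$.

**(5.2) PROPOSITION** *The map $\phi_0$ is admissible.*

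PROOF. The monomials $u_ju_k$, $x_jx_k$, $y_jy_k$, $x_iy_i$ show that the twelve quadrics are independent.

On the space $\mathbf P^4=\{y=0\}$, the $B_i$ and $D_i$ vanish, while the $A_i$ and $C_i$ restrict to six independent quadrics. These vanish on the curve $E$ given by
$$x_i=u_i+u_ju_k/u_i .$$
After multiplication by $u_1u_2u_3$ this is a parametrization by five independent binary quartics. So $E$ is a rational normal quartic, and the six quadrics generate its ideal in $\mathbf P^4$. A point of $E$ either has $u_1u_2u_3\ne0$, or has $u=0$ and exactly one non-zero $x_i$. In the same way we find a quartic $E'$ in $\{x=0\}$, and it is disjoint from $E$.

Suppose that a base point has $x\ne0$ and $y\ne0$. By the equations $D_i=0$ and symmetry, we may assume $x=(1,0,0)$ and $y_1=0$. Then $A_1=A_2=0$ gives $u=0$, and $C_2=C_3=0$ gives $y=0$. So the base locus is $E\cup E'$ as a set.

We check that $d\phi_0$ has rank 6 along $E$. Where $u_1u_2u_3\neq0$, the differentials $dB_i=u_i\,d\hat y_i$ span the conormal space of $\mathbf P^4$, and this suffices. At the point $u=y=0$, $x=(1,0,0)$, the differentials of $A_1,A_2,A_3,D_1,C_2,C_3$ are
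$$-du_1,\quad dx_3+du_2,\quad dx_2+du_3,\quad dy_1,\quad 2du_1+dy_3-\tfrac12dy_1,\quad 2du_1+dy_2-\tfrac12dy_1,$$
which are independent. The remaining points of $E\cup E'$ follow by symmetry.

Finally, the involution $x\leftrightarrow y$ exchanges $E$ and $E'$. It acts on $W$ by exchanging $A_i$ with $B_i$ and fixing $C_i,D_i$. This isometry has determinant $-1$, so it exchanges the two families of Lagrangians. ∎

**(5.3) PROPOSITION** *The map $\phi_0$ has a nodal triple.*

PROOF. Let $z$ be the point $u=0$, $x=y=(1,1,1)$, at which all twelve quadrics take the value 1. Up to a non-zero factor,
$$q^z=\tfrac13\textstyle\sum(A_i+B_i-C_i-D_i).$$
Let $\omega$ be a primitive cube root of unity, and define $w$ by
$$q_w=\tfrac13\textstyle\sum\omega^i\,(2A_i+2B_i+C_i+\tfrac52D_i).$$
The cyclic permutation of the indices is an isometry of $W$. It fixes $\phi_0(z)$ and multiplies $w$ by a primitive cube root of unity. Hence $w$ is isotropic and orthogonal to $\phi_0(z)$.

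Substitute
$$u_i=a\omega^i+a'\omega^{-i},\qquad x_i=t+s+b\omega^i+b'\omega^{-i},\qquad y_i=t+c\omega^i+c'\omega^{-i}.$$
Then $z$ is the coordinate point of $t$, and we find
$$
\begin{aligned}
q^z&=s^2-(b-c)(b'-c')+4aa'-6a(b'+c')-6a'(b+c),\\
q_w&=4a^2-6a(b+c)+2b^2+5bc+2c^2-2s(b'-c').
\end{aligned}
$$
Neither form involves $t$, so both are singular at $z$. As coordinates on $T$ take $s$, $a$ and
$$d=b-c,\quad d'=b'-c',\quad m=2a-\tfrac32(b+c),\quad m'=4a',\quad n=4a'+6b'+6c'.$$
In these coordinates
$$q^z=s^2-dd'+mm'-an,\qquad q_w=m^2-\tfrac14d^2-2sd'.$$
So $q^z$ has rank 7, and $\Pi=\{d=m'=0,\ a=n=s\}$ is isotropic. The functions $s,d',m$ are coordinates on $\Pi$, and $q_w|_\Pi=m^2-2sd'$ is non-degenerate. ∎

**(5.4) PROPOSITION** *In the variety of triples $(E,E',\phi)$ with $\phi$ admissible, every irreducible component through $\phi_0$ has dimension at least 136.*

PROOF. Let $J_E$ be the space of quartic forms singular along $E$. For the curve $E$ of 5.2, write a quartic as $F_0+\sum y_iF_i$ modulo $(y)^2$, with $F_0,F_i$ forms in $u,x$. It belongs to $J_E$ exactly when $F_0\in H^0(\mathcal I^2_{E/\mathbf P^4}(4))$ and the cubics $F_i$ vanish on $E$.

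Each $F_i$ is subject to 13 conditions. For $F_0$ we use [BEL], Proposition 1: if a smooth subvariety of codimension $c$ in $\mathbf P^r$ is cut out as a scheme by quadrics, then $H^1(\mathcal I^a(k))=0$ for $k\ge 2a+2c-2-r$. Thus $H^1(\mathcal I^2_{E/\mathbf P^4}(4))=0$. Since $N_{E/\mathbf P^4}\cong\mathcal O_{\mathbf P^1}(6)^3$, the form $F_0$ is subject to $17+33$ conditions. So $J_E$ has codimension 89 in the 330-dimensional space of quartics.

We claim that $J_E+J_{E'}$ is the whole space. It contains the quartics in $(x)^2$ and in $(y)^2$. The remaining monomials are of the types $u^2xy$, $u^3y$, $u^3x$, $u^4$. The quadrics $c_i=C_i|_{y=0}$ vanish on $E$, and modulo $(x)$ they span the quadratic forms in $u$. The products $x_ay_bc_i\in J_E$ give the first type. Then the products $u_ay_bc_i$ give the second, and by symmetry $J_{E'}$ gives the third. Finally the products $c_ic_j$ give the fourth. This proves the claim.

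Hence, near the given pair of curves, the spaces $J_E\cap J_{E'}$ form a vector bundle of rank $330-178=152$. Pairs of rational normal quartics in $\mathbf P^7$ depend on 72 parameters, and each pair imposes 18 equations on the 36-dimensional space of quadrics. So every component of the variety of triples $(E,E',\phi)$, with $\phi$ any quadratic map vanishing on $E\cup E'$, has dimension at least $72+12\cdot18=288$.

On this variety $\langle\phi,\phi\rangle$ is a section of the bundle of rank 152. Every component of its zero locus has dimension at least 136, and admissibility is an open condition on that locus. ∎

## 6. The unirationality of $\mathcal F_{17}$

Let $\mathcal T$ be a component as in 5.4. It is stable under the connected group $SO(W)$, and the family $G$ is the same for all its points. The triples of section 4 form a smooth family over $\mathcal T$, so the existence of a nodal triple is an open condition. By 5.3 we may replace $\mathcal T$ by the non-empty invariant open set on which it holds.

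Fix $\Lambda_0\in G$. Choose coordinates on $W$ such that
$$\phi=(q_1,\dots,q_6,a_1,\dots,a_6),\qquad \langle\phi,\phi\rangle=\textstyle\sum q_ia_i,$$
and such that $\Lambda_0$ is defined by the vanishing of the first six coordinates. A point of $\mathcal T$ is determined by $\phi$, since $\Lambda_0$ distinguishes $E$ from $E'$.

Moving $\Lambda$ in $G$ amounts to moving $\phi$ by $SO(W)$. So $\Lambda_0$ is good for a general $\phi\in\mathcal T$. Whenever it is good, 3.2 provides a point
$$\mu(\phi)=(X,H,p)\in\mathcal F_{17,1}.$$

**(6.1) LEMMA** *Such a map $\phi$ is recovered from $\mu(\phi)$ by three successive choices:*

*(1) a basis of $H^0(B,H-4E)$ up to a scalar, which defines $S\subset\mathbf P^7$;*

*(2) a basis $q_1,\dots,q_6$ of $H^0(\mathcal I_S(2))$;*

*(3) quadrics $a_1,\dots,a_6$ with $\sum q_ia_i=0$.*

*These choices depend on at most $63+36+16=115$ parameters.*

PROOF. This follows from 3.1 and 3.2. ∎

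**(6.2) THEOREM** *The map $\mu:\mathcal T\dashrightarrow\mathcal F_{17,1}$ is dominant, and $\dim\mathcal T=136$. In particular, for a general $(X,H,p)$, the image of $X$ under $|H-4E|$ is the surface $S_\Lambda$ of an admissible map.*

PROOF. By 5.4 and 6.1 the image has dimension at least $\dim\mathcal T-115\ge21=\dim\mathcal F_{17,1}$. ∎

**(6.3) PROPOSITION** *$\mathcal T$ contains a unirational divisor $\mathcal N$ such that $Y_{\Lambda_0}$ is singular for a general $\phi\in\mathcal N$.*

PROOF. The divisors $D$ of 4.2 sweep out an $SO(W)$-invariant divisor in $\mathcal T\times G$. Since $G$ is homogeneous, its fibre over $\Lambda_0$ is a divisor of $\mathcal T$. Let $\mathcal N$ be a component of this fibre. For a general $\phi\in\mathcal N$, the Lagrangian $\Lambda_0$ is good and $X$ has one node.

By 6.1 the closure $\mathcal M$ of $\mu(\mathcal N)$ has dimension at least $135-115=20$. So it is a divisor as in 1.2, and it is dominated by a family over a rational variety $\mathcal K$.

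A general point of $\mathcal K$ has moduli $\mu(\phi)$ for some $\phi\in\mathcal N$. So the three choices in 6.1 can be made over an open subset of $\mathcal K$. After shrinking at each step, they form a tower of open subsets of vector bundles, the first one projectivized. The total space $\mathcal R$ of the tower is irreducible and rational.

The image of $\mathcal R$ in the space of quadratic maps contains a general point of $\mathcal N$, by 6.1. It has dimension at most $\dim\mathcal M+115=135=\dim\mathcal N$. Hence $\mathcal R$ dominates $\mathcal N$. ∎

**(6.4) THEOREM** *The varieties $\mathcal T$, $\mathcal F_{17,1}$ and $\mathcal F_{17}$ are unirational.*

PROOF. Let $\phi\in\mathcal N$. For a general $g\in SO(W)$, the surface $Y_{\Lambda_0}$ of $g\phi$ is smooth, by 2.5. Smoothness is an open condition, so $g\phi\notin\mathcal N$. The image of the action map
$$SO(W)\times\mathcal N\to\mathcal T$$
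is thus irreducible and strictly contains the divisor $\mathcal N$. Hence it is dense. Since $SO(W)$ is rational, $\mathcal T$ is unirational. Now apply 6.2. ∎

## 7. The unirationality of $\mathcal F_{17,5}$

Let $k=\mathbf C(\mathcal T)$, and let $\phi$ be the generic admissible map, defined over $k$. The curve $E$ has genus zero, and its normal bundle in $Y_{\Lambda_0}$ has odd degree. Therefore $E\cong\mathbf P^1_k$.

For $n\le4$ let $\mathcal S_n$ be the closure of the set of
$$(\Lambda,z_1,\dots,z_n)\in G\times(\mathbf P^7)^n$$
with $\Lambda$ general and $z_i\in S_\Lambda$. It is geometrically irreducible of dimension $15+2n$. By 6.2 its total space over $\mathcal T$ dominates $\mathcal F_{17,n+1}$. By 6.4 it is enough to prove that $\mathcal S_4$ is unirational over $k$.

By 3.1 and the independence of the components of $\phi$, a quadric $q_w$ vanishes on $S_\Lambda$ only if $w\in\Lambda$. So $\phi(S_\Lambda)$ spans $\mathbf P\Lambda$. At a general point of $\mathcal S_n$, the vectors $\phi(z_i)$ therefore span an isotropic space of dimension $n$.

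Let $P_n$ be the image of $\mathcal S_n$ in $(\mathbf P^7)^n$. The generic fibre of $\mathcal S_n\to P_n$ consists of the Lagrangians in $G$ containing that isotropic space. By Witt's cancellation theorem it is a spinor variety of a split form of rank $12-2n$. Hence it is rational over $k(P_n)$, of dimension $(6-n)(5-n)/2$. It follows that $P_1,P_2,P_3,P_4$ have dimensions $7,13,18,22$. In particular $P_1=\mathbf P^7$.

**(7.1) PROPOSITION** *For $n=1,2,3$, the generic fibre $Z_n$ of $P_{n+1}\to P_n$ is unirational over $k(P_n)$.*

PROOF. The variety $Z_n$ is swept out by the irreducible family of the surfaces $S_\Lambda$ through $z_1,\dots,z_n$. So it is geometrically irreducible and contains $E$. It has dimension $7-n$, and it lies on the quadrics $q^{z_1},\dots,q^{z_n}$.

For $e\in E$, the map $w\mapsto (dq_w)_e$ has rank 5 on $\Lambda$, because its kernel is $\Lambda\cap\Lambda_e$. The $\phi(z_i)$ are general points of an irreducible variety spanning $\mathbf P\Lambda$. Hence the $n$ quadrics meet transversally at a general point of $E$, and $Z_n$ is the unique component of their intersection containing $E$.

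For $n=1$ we have a quadric with a smooth rational point, which is rational. For $n=2,3$ put $z_1=(1:0:\dots:0)$, with first coordinate $t$. Then $q^{z_1}$ defines a smooth quadric $R\subset\mathbf P^6$, and
$$q^{z_j}=t\,l_j+r_j\qquad(j\ge2),$$
where $l_j$ and $r_j$ are forms on $\mathbf P^6$.

The differentials at $z_1$ of the $q_w$, $w\in\Lambda$, form the 5-dimensional space $U$ of linear forms vanishing on the tangent plane of $S_\Lambda$ at $z_1$. The $l_j$ are general points of an irreducible cone spanning $U$. The restriction of $U$ to $\langle E\rangle=\mathbf P^4$ has dimension at least 2. Moreover $U$ is too large to be isotropic for the dual form of $R$. We conclude that:

(i) the forms $l_j$ are linearly independent on $E$;

(ii) for $n=3$, the general hyperplane $l_3=\tau l_2$ is not tangent to $R$.

For $n=2$, projection from $z_1$ is a birational map $Z_2\dashrightarrow R$, with inverse given by $t=-r_2/l_2$. The image of $E$ supplies rational points of $R$. So $Z_2$ is rational.

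For $n=3$, consider the rational function $\tau=l_3/l_2$. On the open set $l_2\ne0$ of the intersection of the three quadrics, the same projection identifies the fibres of $\tau$ with open subsets of
$$V_\tau=\{\,l_3-\tau l_2=0,\quad q^{z_1}=0,\quad r_3-\tau r_2=0\,\}.$$
By (ii), the generic $V_\tau$ is the intersection of a smooth quadric of $\mathbf P^5$ with a second quadric. By (i), $\tau$ is not constant on $E$. So $\tau:Z_3\dashrightarrow\mathbf P^1$ is smooth at the generic point of $E$, and this point gives a point of transversal intersection on $V_\tau$.

Apply 1.3 over the function field of $E$. It shows that the component of $Z_3\times_{\mathbf P^1}E$ containing the diagonal copy of $E$ is unirational over that field. This component dominates $Z_3$, and $E$ is rational. Hence $Z_3$ is unirational. ∎

PROOF OF THEOREM 0.1. By 7.1 the variety $P_4$ is unirational over $k$, and hence so is $\mathcal S_4$. Since $\mathcal T$ is unirational, $\mathcal F_{17,5}$ is unirational. Forgetting points gives the same conclusion for all $n\le5$. For $n\ge6$ the space $\mathcal F_{17,n}$ is not unirational, by the theorem of Ma quoted in the introduction. ∎
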